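\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\ep{\varepsilon}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\R{\mathcal R}
\def\Rb{\overline{\mathcal R}}
\def\E{\mathcal E}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\J{\mathcal J}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A universality theorem for the $p$-Laplacian and the complexity of its variational eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variational eigenvalues of the $p$-Laplacian are defined through the topology of the sublevel sets of its Rayleigh quotient. For $p=2$ these sets are homotopy spheres. We prove that for every other $p$ they are universal. Up to one suspension and an arbitrarily small error in the level, the sublevel sets of any even continuous function on a sphere factor through those of a suitable graph ($p\ge1$), and through those of a suitable smooth bounded domain in $\RR^N$, $N\ge3$ ($p>1$). The same holds in the plane with more suspensions. On graphs the construction is efficient. We deduce that, for every rational $p\ne2$, the second eigenvalue is NP-hard to compute and each higher variational eigenvalue is PSPACE-hard. In particular, unless $\mathrm{NP}=\mathrm{PSPACE}$, no Cheeger-type minimization problem gives the higher variational eigenvalues of the $1$-Laplacian.
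\end{abstract}

\section{Introduction}
Our subject is the $p$-Laplacian of a finite weighted graph $G$, whose eigenvalue problem reads
\[
\sum_{v\in V}w(uv)\,\Phi_p(f(u)-f(v))=\lambda\,\mu(u)\,\Phi_p(f(u)),\qquad u\in V.
\]
Here $\Phi_p(x)=|x|^{p-2}x$, read as a set-valued sign when $p=1$. The variational eigenvalues $\lambda_k^{(p)}$ are the levels at which the Krasnoselskii genus of the sublevel sets of the Rayleigh quotient $\R_p$ increases. Tudisco and Hein \cite{TH} bounded the number of nodal domains of the corresponding eigenfunctions, and compared $\lambda_k^{(p)}$ with the $k$-way Cheeger constant $h_k(G)$. Much of the interest of the nonlinear theory comes from the fact that such comparisons improve as $p\to1$. One always has $\lambda_2^{(1)}=h_2(G)$ \cite{Chang,HB}, and $\lambda_k^{(1)}=h_k(G)$ holds under a nodal condition \cite{TH} and on all forests \cite{DPT,MZ}. Inequalities without a nodal condition are proved in \cite{LOT,Li,Zhang}.

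Two more basic questions lie behind these results. What can the sublevel sets look like, and how hard is it to compute the eigenvalues? For $p=2$ every nonempty sublevel set is a homotopy sphere, and linear algebra gives the eigenvalues. For $p\ne2$ there can be eigenvalues that are not variational \cite{Amg,Zhang}. Colbrook \cite{Col} recently showed that for $p>1$ their number is finite but can be exponential in $|V|$. Zhang \cite{Zhang} expressed $\lambda_k^{(1)}$ through the genus of an exponentially large complex. These works do not determine which spaces occur. On the computational side, $\lambda_2^{(1)}$ is NP-hard because the Cheeger constant is \cite{Mohar}, and the survey \cite{DTZ} presents the computation of higher eigenvalues as a challenge. We know of no earlier hardness result for a fixed $p>1$, and of none beyond NP.

Our first main result is that, for every $p\ne2$, essentially every space occurs. The constant functions force the sublevel sets to behave like suspensions, and Theorem \ref{thm:graph} shows that, up to retracts, there is no other restriction. It allows one to prescribe a whole filtration of spaces together with the relative position of its levels. In particular, the suspension of any finite complex with a free involution is an equivariant retract of a sublevel set.

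The same question arises for the Dirichlet problem on a bounded domain $\Omega\subset\RR^N$,
\[
-\mathrm{div}(|\nabla u|^{p-2}\nabla u)=\lambda\,\Phi_p(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where the topology of the sublevel sets is the basic input of Morse theory for quasilinear equations \cite{PAO}. Non-variational eigenvalues were found by Binding and Rynne \cite{BR} for related problems with a potential, and by Bobkov \cite{Bob} on certain rectangles for $p>2$ close to $2$. Theorem \ref{thm:domain} proves universality for this problem, with no potential or weight, for all $p\ne2$ and $N\ge2$.

Our second main result, Theorem \ref{thm:hard}, states that $\lambda_2^{(p)}$ is NP-hard and that $\lambda_k^{(p)}$ is PSPACE-hard for each fixed $k\ge3$. This settles, in a strong form, whether the identity $\lambda_2^{(1)}=h_2(G)$ has a higher-order version. Unless $\mathrm{NP}=\mathrm{PSPACE}$, it has none, even if $h_k$ is replaced by any other minimum of an efficiently computable cost over families of vertex sets. The hardness concerns inverse polynomial precision, and we make no claim about approximation within a constant factor.

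Some of our tools have precedents. Perturbed complete graphs are used in \cite{Col}, and Hendrickx and Olshevsky \cite{HO} proved the NP-hardness of matrix $p$-norms by forcing maximizers to be sign vectors. The plan of passing from graphs to domains by singular limits goes back, for $p=2$, to Colin de Verdi\`ere \cite{CdV}. Other sources are named where they are used.

Section \ref{sec:prelim} sets up the language in which sublevel sets are compared. Section \ref{sec:univ} states both universality theorems and proves the one for graphs. Section \ref{sec:hard} contains the hardness results, and Section \ref{sec:domain} treats domains.

\section{Preliminaries}\label{sec:prelim}
A graph has a finite vertex set $V$, vertex weights $\mu>0$ and symmetric edge weights $w\ge0$. We put
\[
\E(f)=\frac12\sum_{u,v\in V}w(uv)|f(u)-f(v)|^p,\qquad \R_p(f)=\frac{\E(f)}{\|f\|_p^p},
\]
where $\|f\|_p^p=\sum_u\mu(u)|f(u)|^p$. On a domain, $\R_p(u)=\int|\nabla u|^p/\int|u|^p$ for $0\ne u\in W_0^{1,p}(\Omega)$. The Euclidean norm is $|\cdot|$.

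A \emph{landscape} on a Banach space $X$ is a continuous function $F:X\setminus\{0\}\to\RR$ with $F(cx)=F(x)$ for all real $c\ne0$. We write $F^t=\{x:F(x)\le t\}$. A symmetric cone is identified with its set of rays, that is, with its intersection with a unit sphere. A \emph{map} between such sets is always odd and continuous. The genus $\gamma(Y)$ is the least $k$ for which there is a map $Y\to S^{k-1}$, and
\[
\lambda_k^{(p)}=\inf\{\lambda:\ \R_p^\lambda\text{ contains a compact symmetric set of genus at least }k\}.
\]
A map $Y\to Y'$ forces $\gamma(Y)\le\gamma(Y')$, and $\gamma(S^{k-1})=k$ by the Borsuk--Ulam theorem.

The $r$-fold suspension of a symmetric cone $Y$ is
\[
\Sigma^rY=\big((Y\cup\{0\})\times\RR^r\big)\setminus\{0\},\qquad \Sigma=\Sigma^1 .
\]
On rays this is the join of $Y$ with $S^{r-1}$. Thus $\Sigma\emptyset=S^0$ and $\Sigma S^{k-1}=S^k$. A map is suspended by extending it homogeneously and taking its product with the identity of $\RR^r$.

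\begin{definition}
Let $Y\subseteq Y'$. A symmetric cone $Z$ \emph{lies between} $Y$ and $Y'$ if there are maps $Y\to Z\to Y'$ whose composition is the inclusion.
\end{definition}

When $Y=Y'$, this says that $Y$ is an equivariant retract of $Z$. We do not require the maps to be homotopy equivalences.

\begin{definition}
A landscape $F_1$ is an \emph{$(\ep,T)$-model} of a landscape $F$ if there are maps $\iota$, defined on $F^T$, and $\pi$, defined on $F_1^T$, such that
\[
F_1\circ\iota\le F+\ep,\qquad F\circ\pi\le F_1+\ep,\qquad \pi\circ\iota=\mathrm{id}\ \text{ on }F^{T-\ep}.
\]
\end{definition}

One may always increase $\ep$ and decrease $T$. Composing the maps gives two rules.
\begin{enumerate}
\item[M1.] An $(\ep',T)$-model of an $(\ep,T)$-model of $F$ is an $(\ep+\ep',T-\ep-\ep')$-model of $F$.
\item[M2.] Let $F_1$ be an $(\ep,T)$-model of $F$, let $t\le t'\le T$ and $r\ge0$. A set that lies between $\Sigma^rF_1^t$ and $\Sigma^rF_1^{t'}$ lies between $\Sigma^rF^{t-\ep}$ and $\Sigma^rF^{t'+\ep}$.
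\end{enumerate}

\begin{lemma}\label{lem:susp}
Let $F$ and $g$ be landscapes on $\RR^d\times\RR^r$ and $\RR^d$. Suppose that $F(x,\tau)\le F(x,0)=g(x)$ for $x\ne0$, and $F(0,\tau)=0$. If $0\le\lambda<\lambda'$, then $F^\lambda$ lies between $\Sigma^rg^\lambda$ and $\Sigma^rg^{\lambda'}$.
\end{lemma}
\begin{proof}
The first map is the inclusion. For the second, take a continuous $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,\lambda]$ and to $0$ on $[\lambda',\infty)$, and send $(x,\tau)$ to $(\chi(g(x))x,\tau)$. This does not vanish on $F^\lambda$, since there $\tau=0$ implies $g(x)\le\lambda$.
\end{proof}

For a graph, let $c(f)$ be the constant that minimizes $\|f-c\|_p$. If $p=1$ we take the midpoint of the interval of minimizers. Then $f\mapsto([f],c(f))$ is an odd homogeneous homeomorphism from $\RR^V$ onto $(\RR^V/\RR\mathbf1)\times\RR$. As in \cite{Amg,BH}, consider the reduced quotient
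\[
\Rb_p(f)=\frac{\E(f)}{\min_c\|f-c\|_p^p}=\max_{c\in\RR}\R_p(f-c),
\]
which is a landscape on $\RR^V/\RR\mathbf1$. Lemma \ref{lem:susp} gives
\begin{equation}\label{eq:susp}
\R_p^\lambda\ \text{ lies between }\ \Sigma\Rb_p^{\lambda}\ \text{ and }\ \Sigma\Rb_p^{\lambda'}\qquad(0\le\lambda<\lambda').
\end{equation}

\section{Universality theorem for the graph $p$-Laplacian}\label{sec:univ}
By \eqref{eq:susp}, one suspension is always present. The following theorem is a converse.

\begin{theorem}\label{thm:graph}
Let $1\le p<\infty$ and $p\ne2$. Let $g:S^{d-1}\to[0,1]$ be even and continuous, where $d\ge2$, and let $\ep>0$. There are a connected graph with $\mu\equiv1$ and numbers $a\in\RR$, $b>0$ such that, for all $t\in[-1,2]$,
\[
\R_p^{a+bt}\ \text{ lies between }\ \Sigma g^{t-\ep}\ \text{ and }\ \Sigma g^{t+\ep}.
\]
\end{theorem}

\begin{theorem}\label{thm:domain}
Let $1<p<\infty$, $p\ne2$, and let $g$ and $\ep$ be as above. For every $N\ge3$ the same conclusion holds for the Dirichlet $p$-Laplacian on some bounded connected domain in $\RR^N$ with smooth boundary. For $N=2$ it holds with $\Sigma^r$ in place of $\Sigma$, for some $r$ depending on $p$, $g$ and $\ep$.
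\end{theorem}

Neither theorem holds for $p=2$. We give three consequences. In the last one, $\lambda_k^{+}$ is the Dr\'abek--Robinson eigenvalue \cite{DR}, that is, the infimum of the $\lambda$ for which there is a map $S^{k-1}\to\R_p^\lambda$. See \cite{MZ} for the problem of comparing it with $\lambda_k^{(p)}$.

\begin{corollary}\label{cor:retract}
Let $p\ne2$. Each of the following occurs on some connected graph and, if $p>1$ and $N\ge3$, on some smooth bounded connected domain in $\RR^N$.
\begin{enumerate}
\item[(i)] For a given finite complex $Y$ with a free simplicial involution, $\Sigma Y$ is an equivariant retract of $\R_p^\lambda$ for all $\lambda$ in an open interval.
\item[(ii)] For a given finite complex $Y_0\ne\emptyset$, there is $\lambda\in(\lambda_2^{(p)},\lambda_3^{(p)})$ such that $H_j(Y_0;\mathbb Z)$ is a direct summand of $H_{j+1}(\R_p^\lambda;\mathbb Z)$ for all $j\ge1$.
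\item[(iii)] For a given $m$, however large, $\lambda_m^{(p)}<\lambda_4^{+}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Realize $Y$ as a symmetric subcomplex of the boundary of a cross-polytope, and hence as a subset of a sphere. It is an equivariant retract of a neighbourhood. Take $g=\min\{1,K\,\mathrm{dist}(\cdot,Y)\}$ with $K$ large, $\ep=1/4$ and $1/4<t<1/2$.

(ii) Apply (i) to two copies of $Y_0$ exchanged by the involution. Then $\gamma(\Sigma Y)=2$, and the ordinary suspension of $Y_0$ is a retract of $\Sigma Y$.

(iii) Let $m\ge2$, and let $Y=\RR P^{2m-1}$ with the involution induced by multiplication by $i$ on $\mathbb C^m$. Stolz \cite{Stolz} computed $\gamma(Y)$, and it exceeds $m$. The class $\alpha\in H^1(S^{2m-1}/\mathbb Z_4;\mathbb Z_2)$ of the double cover lifts to $\mathbb Z_4$ coefficients, so $\alpha^2=\mathrm{Sq}^1\alpha=0$. The space $\Sigma Y$ is covered by two invariant open sets, which have maps to $Y$ and to $S^0$. Hence the class of its double cover has cube zero, and there is no map $S^3\to\Sigma Y$. Thus $\lambda_m^{(p)}\le\lambda\le\lambda_4^+$ throughout the interval in (i).
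\end{proof}

Theorem \ref{thm:domain} is proved in Section \ref{sec:domain}. We derive Theorem \ref{thm:graph} from an effective statement about polytopes, which will also give the hardness results. For an $l\times d$ matrix $A$, put
\[
h_A(y)=-\frac{|y|^2}{\max\{\|y\|_\infty,\|Ay\|_\infty\}^2}.
\]

\begin{proposition}\label{prop:eff}
Let $1\le p<\infty$, $p\ne2$, let $A$ have entries in $[-2,2]$, and let $0<\ep<1/4$. There are a connected graph with $\mu\equiv1$ and numbers $a>2db>0$ such that
\[
\R_p^{a+bt}\ \text{ lies between }\ \Sigma h_A^{t-\ep}\ \text{ and }\ \Sigma h_A^{t+\ep}\qquad(-2d\le t\le-1/2).
\]
For fixed $p$, the number of vertices, the edge weights, $a$ and $1/b$ are bounded by a polynomial in $(d+l)/\ep$. If $p$, $A$ and $\ep$ are rational, these data can be computed in time polynomial in the input size, $1/\ep$ and the number of digits required.
\end{proposition}

The proof takes three lemmas. Throughout, $c_p$ and $C_p$ are positive constants depending only on $p$, and
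\[
\sigma=\sign(2-p),\qquad \varphi(z)=|z|^{2/p}\sign z .
\]
The first lemma adds a remainder term to a classical inequality for the Mazur map $\varphi$, a map that is used in \cite{Zhang} to compare different exponents.

\begin{lemma}\label{lem:two}
The function $D(z,z')=\sigma\big(2^{2-p}|\varphi(z)-\varphi(z')|^p-(z-z')^2\big)$ vanishes when $|z|=|z'|$, and $D(z,z')\ge c_p(|z|-|z'|)^2$.
\end{lemma}
\begin{proof}
The first claim is immediate. By symmetry and homogeneity we may take $z=h+1$ and $z'=h-1$ with $h\ge0$, so that $|z|-|z'|=2\min\{h,1\}$. Put $\alpha=2/p$ and $\rho(h)=\varphi(h+1)-\varphi(h-1)$. Then $D=4\sigma((\rho/2)^p-1)$ and $\rho(0)=2$. For $h>0$, $h\ne1$, the derivative $\rho'(h)=\alpha((h+1)^{\alpha-1}-|h-1|^{\alpha-1})$ has sign $\sigma$. Moreover $\rho'(0)=0$ and $\rho''(0)=2\alpha(\alpha-1)\ne0$. So $D$ increases with $h$ and is comparable to $h^2$ near $0$.
\end{proof}

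The next lemma places an arbitrary quadratic form on a cube inside a nearly uniform complete graph. The form appears at the bottom of the spectrum if $p<2$, and at the top if $p>2$. For a quadratic form $J(x)=\sum J_{ij}x_ix_j$ with $J_{ij}=J_{ji}$, write $g_J(x)=-J(x)/\|x\|_\infty^2$.

\begin{lemma}\label{lem:complete}
Let $J$ be a form on $\RR^m$ with $|J_{ij}|\le m^{-2}$, let $0<\ep<1$, and let $\delta=c\ep^2/m$, where $c=c(p)>0$ is small. There is a complete graph on $n\le C_pm^3/\ep^3$ vertices, with $\mu\equiv1$ and weights in $[\frac1{2n},\frac3{2n}]$, such that
\[
F=\begin{cases}(2^{2-p}\,\Rb_p-1)/\delta&\text{if }p<2,\\ (1-2^{2-p}\,\R_p)/\delta&\text{if }p>2\end{cases}
\]
satisfies $F\ge-1$ and is an $(\ep,-\ep)$-model of $g_J$.
\end{lemma}
\begin{proof}
Let $V$ consist of $2m$ blocks $V_{\pm1},\dots,V_{\pm m}$ of $M$ vertices each, and let $\EE$ denote the average over independent uniform vertices $u,v$. For $u\in V_i$ and $v\in V_j$ put
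\[
\kappa(u,v)=m^2\sign(ij)\,J_{|i||j|},\qquad w(uv)=\frac{1+\sigma\delta\kappa(u,v)}{n}.
\]
Loops play no role. For $z\in\RR^V$ let $x_i(z)$ be half the difference between the means of $z$ on $V_i$ and on $V_{-i}$. Then $|\kappa|\le1$, every row of $\kappa$ has mean zero, and $\EE\,\kappa(u,v)z(u)z(v)=J(x(z))$. Writing $f=\varphi(z)$, we obtain the identity
\begin{equation}\label{eq:identity}
\frac{\sigma}{\delta}\big(2^{2-p}\R_p(f)-1\big)\,\EE z^2=-J(x(z))+\frac{\mathcal D(z)-\sigma(\EE z)^2}{\delta},
\end{equation}
where $\mathcal D(z)=\frac12\EE\,(1+\sigma\delta\kappa(u,v))D(z(u),z(v))$. Lemma \ref{lem:two} gives $\mathcal D(z)\ge c_p\Var|z|$.

\emph{The map $\pi$.} If $p<2$, first replace $f$ by its unique translate with $\EE z=0$. This translate depends continuously and oddly on $f$, and $\Rb_p\ge\R_p$. In both cases normalize $\EE z^2=1$ and put $\pi(f)=x=x(z)$. Then $|J(x)|\le1$, and \eqref{eq:identity} gives
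\[
F(f)\ge-J(x)+c_p\Var|z|/\delta\ge-1 .
\]
If $F(f)<0$, then $J(x)>0$, so $x\ne0$, and $\Var|z|\le C_p\delta$. The set $V_i\cup V_{-i}$ has density $1/m$, so by the Cauchy--Schwarz inequality
\[
|x_i|\le\EE|z|+\sqrt{m\Var|z|}\le1+\ep/2 .
\]
Hence $g_J(x)\le-J(x)(1+\ep/2)^{-2}\le-J(x)+\ep\le F(f)+\ep$.

\emph{The map $\iota$.} We use the parametrization of sign patterns of Hobby and Rice \cite{HR}. Let $\|x\|_\infty=1$, and divide $[0,1]$ into consecutive intervals $I_1,\dots,I_m$ of lengths $|x_j|/\|x\|_1$. Let $\zeta_i$ be equal to $\sign x_j$ on the initial part of $I_j$ of relative length $(1+x_i\sign x_j)/2$, and to $-\sign x_j$ on the rest of $I_j$. Then $\zeta_i$ has mean $x_i$ and at most $2m$ jumps. As an element of $L^1$ it is an odd continuous function of $x$, because $I_j$ shrinks to a point when $x_j$ changes sign.

Let the values of $z$ on $V_i$ be the means of $\zeta_i$ over $M$ equal subintervals of $[0,1]$, and let those on $V_{-i}$ be their negatives. Put $\iota(x)=f=\varphi(z)$. The values of $f$ come in opposite pairs. Therefore $\EE z=0$, $\Rb_p(f)=\R_p(f)$ and $\pi\iota=\mathrm{id}$. Also $|z|\le1$, with equality outside a set of density at most $2m/M$. Thus $\mathcal D(z)\le C_pm/M$ and $1-2m/M\le\EE z^2\le1$. By \eqref{eq:identity}, $F(f)\le g_J(x)+\ep$ as soon as $M\ge C_pm/(\delta\ep)$.
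\end{proof}

For $p>2$ we have to move the top of the spectrum of one graph to the bottom of the spectrum of another. Let $q=p/(p-1)$.

\begin{lemma}\label{lem:flip}
Let $p>2$. Let $B$ be an $n_1\times n_2$ matrix with entries in $[-1,1]$ whose rows come in opposite pairs, and put $\nu(s)=\|Bs\|_p/\|s\|_p$. There is $L$, polynomial in $n_1n_2$, with the following property. For $0<\theta<1/L$ there is a connected graph on $n_1+n_2+1$ vertices, with $\mu\equiv1$ and weights at most $\theta^{-2p}$, such that $(\Rb_p-1)/\theta^3$ is an $(L\theta,-1)$-model of $-(p-1)\nu^q$.
\end{lemma}
\begin{proof}
In this proof $O(\cdot)$ hides factors polynomial in $n_1n_2$. Put $a_{ij}=B_{ij}+2>0$. Take a vertex $o$, a vertex $u_i$ for each row and a vertex $v_j$ for each column, with weights
\[
w(ou_i)=1-\theta\sum_ja_{ij},\qquad w(u_iv_j)=\theta a_{ij},\qquad w(ov_j)=\theta^{3-2p}.
\]
Translate $f$ so that $f(o)=0$, and write $f(u_i)=y_i$ and $f(v_j)=\theta^2s_j$. Then $\E(f)=\|y\|_p^p+\theta^3Q$, where
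\[
Q=\|s\|_p^p+\theta^{-2}\sum_{i,j}a_{ij}\big(|y_i-\theta^2s_j|^p-|y_i|^p\big).
\]
Put $e=\sum_i\Phi_p(y_i)$. By convexity,
\begin{equation}\label{eq:Q}
Q\ge\|s\|_p^p-p\langle\Phi_p(y),Bs\rangle-2pe\sum_js_j .
\end{equation}
Since $p>2$, equality holds up to $O(\theta^2)$ when $y,s=O(1)$.

Suppose that $\Rb_p(f)\le1$. Then $\E(f)\le\|f\|_p^p\le\|y\|_p^p+\theta^4\|s\|_p^p$, so $Q\le\theta\|s\|_p^p$. Together with \eqref{eq:Q} this gives $\|s\|_p=O(\|y\|_p)$. We may thus normalize $\|y\|_p=1$, and then $s,Q=O(1)$. For $|c|\le1$, Taylor's formula gives
\[
1-O(\theta^3)\le\E(f)\le\|f-c\|_p^p\le1-pce+O(c^2+\theta^4).
\]
The choice $c=\theta\sign e$ shows that $e=O(\theta)$. Using $\Rb_p(f)\ge\R_p(f)$, \eqref{eq:Q} and H\"older's inequality, we get
\[
\theta^{-3}(\Rb_p(f)-1)\ge Q-O(\theta)\ge\|s\|_p^p-p\|Bs\|_p-O(\theta).
\]
If the left side is at most $-1$, then $s\ne0$. Since $\min_{\rho\ge0}(\rho^p-p\nu\rho)=-(p-1)\nu^q$, the right side is at least $-(p-1)\nu(s)^q-O(\theta)$. We put $\pi(f)=s$.

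Conversely, let $Bs\ne0$. Scale $s$ so that $\|s\|_p^{p-1}=\nu(s)$, and let $\iota(s)$ be the function $f$ given by this $s$ and by $y=Bs/\|Bs\|_p$. The entries of $y$ come in opposite pairs, so $e=0$ and $\min_c\|f-c\|_p\ge1$. Hence
\[
\theta^{-3}(\Rb_p(f)-1)\le Q=-(p-1)\nu(s)^q+O(\theta^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
Put $m=d+l$ and $\eta=\ep/100$. On $\RR^d\times\RR^l$ consider
\[
J(y,v)=|y|^2-K|v-Ay|^2,\qquad K=4d^3/\eta^2 .
\]
If $\|(y,v)\|_\infty=1$ and $J(y,v)>0$, then $y\ne0$ and $\|Ay\|_\infty\le1+\sqrt{d/K}$. Hence $h_A(y)\le-|y|^2+2d\sqrt{d/K}\le g_J(y,v)+\eta$. The maps $y\mapsto(y,Ay)$ and $(y,v)\mapsto y$ therefore make $g_J$ an $(\eta,-\eta)$-model of $h_A$.

Choose an inverse polynomial $\beta\le1/(4m)$ such that the entries of $\beta J$ are at most $m^{-2}$ in modulus. Apply Lemma \ref{lem:complete} to $\beta J$ with accuracy $\beta\eta$. It gives a landscape $F$ such that $F/\beta$ is an $(\eta,-\eta)$-model of $g_J$. If $p<2$, we keep this graph and put $a=2^{p-2}$, $b=2^{p-2}\delta\beta$.

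If $p>2$, define a matrix with one row for each ordered pair $u\ne v$ by
\[
(Bs)_{uv}=\big(2^{1-p}w(uv)\big)^{1/p}(s_u-s_v).
\]
Then $\nu^p=1-\delta F$. The landscape $\widetilde F=(p-1)(1-\nu^q)/\delta$ has the same sign as $F$, and $|\widetilde F-F|\le C_p\delta\le\beta\eta$ where $F\le0$. Take the graph of Lemma \ref{lem:flip}, with an inverse polynomial $\theta\le\delta\beta\eta/L$, and put $a=1-(p-1)\theta^3$, $b=\theta^3\delta\beta$. Then $(\Rb_p-a)/b$ is an $(\eta,0)$-model of $\widetilde F/\beta$, which in turn is an $(\eta,0)$-model of $F/\beta$.

In both cases $a>2db$, and by M1 the landscape $(\Rb_p-a)/b$ is an $(\ep/2,-\ep/2)$-model of $h_A$. The conclusion follows from \eqref{eq:susp} and M2. All the data are given by the explicit formulas above, which proves the claims on size and computability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By uniform approximation we may assume that $g$ is smooth, and also that $\ep<1$. For small $\kappa\in(0,1/4)$ the function $\|y\|=|y|\,(1-\kappa g(y/|y|))^{-1/2}$ is convex, since on the sphere it is $C^2$-close to $|y|$. So it is a norm, with $|y|\le\|y\|\le2|y|$ and $-|y|^2/\|y\|^2=-1+\kappa g$. Let the rows of $A$ form a fine net in the dual unit sphere. Then $|h_A+1-\kappa g|\le\kappa\ep/2$. Now apply Proposition \ref{prop:eff} with accuracy $\kappa\ep/2$ at the levels $-1+\kappa t$.
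\end{proof}

\section{Complexity of the variational eigenvalues}\label{sec:hard}
A polytope with few facets can have exponentially many vertices, so Proposition \ref{prop:eff} packs exponentially large spaces into small graphs. This leads to our second main result.

\begin{theorem}\label{thm:hard}
Fix a rational $p\ge1$ with $p\ne2$, and an integer $k\ge2$. The input is an integer $\lambda$ and a connected graph with $\mu\equiv1$ and integer edge weights written in unary. To distinguish $\lambda_k^{(p)}\le\lambda$ from $\lambda_k^{(p)}\ge\lambda+1$ is NP-hard if $k=2$, and PSPACE-hard if $k\ge3$.
\end{theorem}

The constant $h_k(G)$ is the minimum of an efficiently computable cost over $k$-tuples of vertex sets. No formula of this kind can give a higher variational eigenvalue of the $1$-Laplacian.

\begin{corollary}
Fix $k\ge3$. Suppose that $\lambda_k^{(1)}(G)=\min_\omega c(G,\omega)$ for all connected graphs with integer weights, where $\omega$ ranges over the strings of some polynomial length and $c$ is rational and computable in polynomial time. Then $\mathrm{NP}=\mathrm{PSPACE}$.
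\end{corollary}
\begin{proof}
A minimizing $\omega$ would certify $\lambda_k^{(1)}\le\lambda$ in polynomial time.
\end{proof}

For $S\subseteq\{\pm1\}^d$, let $\Gamma(S)$ be the union of $S$ and the edges of the cube $[-1,1]^d$ with both ends in $S$. We use the following theorem of Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP}. Given a 3-CNF formula with solution set $S_0$ and two solutions $\mathbf s,\mathbf t$, it is PSPACE-complete to decide whether $\mathbf s$ and $\mathbf t$ are connected in $\Gamma(S_0)$. The next lemma encodes a formula by a polytope, in the spirit of the hardness proofs for norm maximization \cite{BGKL}, while keeping track of the edges.

\begin{lemma}\label{lem:cnf}
Let $S=-S\subseteq\{\pm1\}^d$ be the solution set of a CNF formula in which each clause has at least three literals, on distinct variables. For a clause with $c$ literals $\pm y_i$, let $A$ have as a row the sum of these literals divided by $c-2$. Then there are maps $\Gamma(S)\to h_A^{1-d}$ and $h_A^{3/2-d}\to\Gamma(S)$.
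\end{lemma}
\begin{proof}
Let $P=\{y:\|y\|_\infty\le1,\ \|Ay\|_\infty\le1\}$, so that $h_A(y)=-|y|^2$ on $\partial P$. Since $S=-S$, at a solution the literals of a clause are never all equal. Hence $S\subseteq P$ and, by convexity, $\Gamma(S)\subseteq\partial P$. On $\Gamma(S)$ we have $|y|^2\ge d-1$, which gives the first map.

Let $y\in\partial P$ satisfy $\sum_i(1-y_i^2)\le3/2$. At most one coordinate has $|y_i|<1/4$. Truncating the coordinates of $4y$ to $[-1,1]$ therefore gives a vertex of the cube or an interior point of an edge. This is the second map, provided that the vertex, or each end of the edge, lies in $S$. Call such a point $\xi$. Then $\xi_iy_i=|y_i|$ for all $i$, except possibly for one $i$ with $|y_i|<1/4$. If $\xi$ violated a clause with variable set $C$, then $y\in P$ would give $\sum_{i\in C}\xi_iy_i\le|C|-2$. It would follow that
\[
2\le\sum_{i\in C}(1-\xi_iy_i)\le\sum_{i\in C}(1-y_i^2)+\frac5{16}\le\frac{29}{16},
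\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
The vectors
\[
r^0=(1,1,1,1),\quad r^1=(-1,1,1,1),\quad r^2=(-1,-1,1,1),\quad r^3=(-1,-1,-1,1)
\]
and $r^{j+4}=-r^j$, $0\le j\le3$, form an induced $8$-cycle in the $4$-cube. Let $S_0\subseteq\{\pm1\}^{d-4}$ be the solution set of a 3-CNF formula. We define
\[
S=\bigcup_{j=0}^7\{r^j\}\times S_j,\qquad S_{j+4}=-S_j,
\]
as follows. For $k=2$ we take $S_1=S_2=S_3=\emptyset$, and call the instance positive if $S_0\ne\emptyset$. For $k\ge3$ we are also given $\mathbf s,\mathbf t\in S_0$. We then take
\[
S_1=\{\mathbf t\},\qquad S_2=\{\pm1\}^{d-4},\qquad S_3=\{-\mathbf s\},
\]
and call the instance positive if $\mathbf s$ and $\mathbf t$ are connected in $\Gamma(S_0)$.

In both cases $S=-S$, and $S$ is the solution set of a formula of polynomial size as in Lemma \ref{lem:cnf}. It has one clause excluding each unused value of $r\in\{\pm1\}^4$, and the clauses ``$r\ne r^j$ or $C$'', where $C$ is a clause defining $S_j$. Write $\Gamma=\Gamma(S)$.

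For $k=2$, a positive instance gives a map $S^0\to\Gamma$, and a negative one gives $\Gamma=\emptyset$. For $k\ge3$, a positive instance gives a path in $\Gamma$ through
\[
(r^0,\mathbf s),\ (r^0,\mathbf t),\ (r^1,\mathbf t),\ (r^2,\mathbf t),\ (r^2,-\mathbf s),\ (r^3,-\mathbf s),\ (r^4,-\mathbf s).
\]
Its ends are antipodal, so there is a map $S^1\to\Gamma$. For a negative instance, let $K\subseteq S_0$ be the set of solutions connected to $\mathbf t$, so that $\mathbf s\notin K$. Put
\[
U=(\{r^0\}\times K)\ \cup\ \bigcup_{j=1}^3(\{r^j\}\times S_j)\ \cup\ \big(\{r^4\}\times(-(S_0\setminus K))\big).
\]
Then $S$ is the disjoint union of $U$ and $-U$, and no edge joins them. So there is a map $\Gamma\to S^0$.

Apply Proposition \ref{prop:eff}, with $\ep=1/10$, to the matrix of Lemma \ref{lem:cnf}. For $1.1-d\le t\le1.4-d$ there are maps in both directions between $\R_p^{a+bt}$ and $\Sigma\Gamma$. If $k>3$, add $k-3$ isolated vertices. By Lemma \ref{lem:susp} this adds $k-3$ suspensions, for all $t\in[1.1-d,1.3-d]$. For these $t$, the set $\R_p^{a+bt}$ receives a map from $S^{k-1}$ in the positive case, and has a map to $S^{k-2}$ in the negative case. In the two cases we get, respectively,
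\[
\lambda_k^{(p)}\le a+b(1.1-d)\qquad\text{and}\qquad\lambda_k^{(p)}\ge a+b(1.3-d).
\]

Finally, let $n=|V|$. Replace every weight, including the zero ones, by a positive multiple of $1/Q$ within distance $2/Q$. The graph becomes connected, and $\R_p$ changes by at most $2^pn/Q$. Multiply the weights by $Q$. For a polynomially large integer $Q$ the two bounds are then more than $3$ apart, and a suitable integer $\lambda$ can be computed.
\end{proof}

\section{Universality theorem for the Dirichlet $p$-Laplacian}\label{sec:domain}
Let $1<p<\infty$, $p\ne2$ and $N\ge2$. The domain in Theorem \ref{thm:domain} will consist of congruent rooms joined by small windows. We cannot compute the effect of a window, but we shall only need a few qualitative properties of it.

We use four standard facts about $\Delta_pv=\mathrm{div}(|\nabla v|^{p-2}\nabla v)$.
\begin{enumerate}
\item[F1.] On a bounded connected domain, the first Dirichlet eigenvalue is simple and has a bounded positive eigenfunction \cite{Lind}.
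\item[F2.] Bounded solutions of $-\Delta_pv=f$ satisfy interior $C^{1,\alpha}$ estimates in terms of $\|v\|_\infty$ and $\|f\|_\infty$ \cite{DiB,Tolk}. By odd reflection, these hold up to the boundary for the Dirichlet problem in a cube.
\item[F3.] The first eigenfunction of a cube has positive inward derivative in the interior of each face, by the Hopf lemma \cite{Vaz}.
\item[F4.] If $v\in W_0^{1,p}(\Omega)$ solves $-\Delta_pv=\Phi_p(u)$, then $\|v\|_{r'}\le C\|u\|_r$ whenever $p\le r\le r'\le\infty$ and $1/r-1/r'\le1/N$. The constant depends on $\Omega$ only through its volume. This follows from the rearrangement estimate of \cite{Tal}.
\end{enumerate}

\subsection{The effect of one window}
Let $\omega$ be the open unit disc of the hyperplane $\{y_N=0\}$, and let $\Pi=\{y_N\ne0\}\cup\omega$. Let $\T$ consist of the functions in $W_0^{1,p}(\Pi)$ with bounded support. A function in $W^{1,p}(\RR^N)$ whose modulus is at most an element of $\T$ belongs to $\T$. Put
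\begin{align*}
\ell_{s,t}(y)&=s\max\{y_N,0\}+t\max\{-y_N,0\},\\
\B(\xi,\eta)&=|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta .
\end{align*}
It is elementary that $\B(\xi,\eta)$ is comparable to $(|\xi|+|\eta|)^{p-2}|\eta|^2$, with constants depending only on $p$. For $\phi\in\T$ define
\begin{equation}\label{eq:gain}
\begin{split}
I_{s,t}(\phi)&=\int\big(|\nabla\ell_{s,t}|^p-|\nabla\ell_{s,t}+\nabla\phi|^p\big)\\
&=p\big(\Phi_p(s)+\Phi_p(t)\big)\int_\omega\phi-\int\B(\nabla\ell_{s,t},\nabla\phi),
\end{split}
\end{equation}
and let $\Theta(s,t)=\sup_{\phi\in\T}I_{s,t}(\phi)$. This is the energy gained by opening a window in a wall when the slopes on its two sides are $s$ and $t$. We write $B_R$ for the ball of radius $R$ about the origin.

\begin{lemma}\label{lem:usc}
Let $R_n\to\infty$. Let $\phi_n\in W^{1,p}(B_{R_n})$ satisfy $\chi\phi_n\in\T$ for all $\chi\in C_c^\infty(B_{R_n})$. Let $\xi_n\to\nabla\ell_{s,t}$ in $L^\infty_{\rm loc}$ and $h_n\to\Phi_p(s)+\Phi_p(t)$ uniformly on $\omega$. Then
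\[
I_n=p\int_\omega h_n\phi_n-\int_{B_{R_n}}\B(\xi_n,\nabla\phi_n)
\]
satisfies $\limsup I_n\le\Theta(s,t)<\infty$. If $I_n$ is bounded below, then $\phi_n$ is bounded in $W^{1,p}_{\rm loc}$.
\end{lemma}
\begin{proof}
The functions in question vanish on $\{y_N=0\}\setminus\omega$. The trace and Poincar\'e inequalities thus give
\begin{equation}\label{eq:trace}
\int_\omega|\phi|\le C\|\nabla\phi\|_{L^p(B_2)} .
\end{equation}
Also $\B(\xi,\eta)\ge c_p|\eta|^p-C_p|\xi|^p$. Hence $\Theta$ is finite. If $I_n$ is bounded below, then $\int\B(\xi_n,\nabla\phi_n)$ is bounded, and $\phi_n$ is bounded in $W^{1,p}_{\rm loc}$.

We may assume that $\limsup I_n>-\infty$. Along a subsequence realizing it, $\phi_n$ converges weakly in $W^{1,p}_{\rm loc}$ to some $\phi$. By lower semicontinuity, $\int\B(\nabla\ell_{s,t},\nabla\phi)<\infty$, and $\limsup I_n$ is at most the second line of \eqref{eq:gain} for this $\phi$.

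It remains to cut $\phi$ off. In the upper half-space, $\B(\nabla\ell_{s,t},\eta)$ is comparable to $\beta(|\eta|)$, where $\beta(r)=(|s|+r)^p-|s|^p-p|s|^{p-1}r$. This function is convex and increasing, and $\beta(2r)\le C_p\beta(r)$. Let $A_R$ be the upper half of $B_{2R}\setminus B_R$, with $R>1$. Integrate $\nabla\phi$ along the meridians that start from $\{y_N=0\}$. The surface element does not increase along them, so Jensen's inequality gives
\[
\int_{A_R}\beta(|\phi|/R)\le C\int_{A_R}\beta(|\nabla\phi|)\longrightarrow0\qquad(R\to\infty).
\]
The same holds in the lower half-space. Let $\chi_R$ be a standard cut-off between $B_R$ and $B_{2R}$. Then $\chi_R\phi\in\T$, and $I_{s,t}(\chi_R\phi)$ tends to the second line of \eqref{eq:gain}, which is therefore at most $\Theta(s,t)$.
\end{proof}

\begin{lemma}\label{lem:Theta}
The function $\Theta$ is continuous and symmetric, and $\Theta(cs,ct)=|c|^p\Theta(s,t)$ for all real $c$. Moreover:
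\begin{enumerate}
\item[(a)] $\Theta(1,-1)=0$ and $\Theta(1,0)>0$;
\item[(b)] $\Theta(s,t)\le\Theta(1,0)(|s|^p+|t|^p)$ if $st\le0$;
\item[(c)] $\Theta(1,1)>2\,\Theta(1,0)$;
\item[(d)] $\Theta(1,1)\ne4\,\Theta(1,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As a supremum of continuous functions $\Theta$ is lower semicontinuous, and by Lemma \ref{lem:usc} it is upper semicontinuous. Symmetry and homogeneity are clear. Part (a) follows from \eqref{eq:gain}, using for $\Theta(1,0)$ a small multiple of a function with $\int_\omega\phi>0$. For (b), splitting $\ell_{s,t}+\phi$ into its positive and negative parts gives $I_{s,t}(\phi)\le\Theta(s,0)+\Theta(0,t)$.

For (c), let $U=\ell_{1,0}+\phi$ and let $U^*$ be its reflection in $\{y_N=0\}$. The functions $\phi_1=\max\{U,U^*\}-\ell_{1,1}$ and $\phi_2=\min\{U,U^*\}$ belong to $\T$, and
\[
2I_{1,0}(\phi)=I_{1,1}(\phi_1)-\int|\nabla\phi_2|^p .
\]
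On $\omega$ we have $\phi_2=\phi$, so $I_{1,0}(\phi)\le p\int_\omega\phi_2\le C\|\nabla\phi_2\|_p$ by \eqref{eq:trace}. Letting $I_{1,0}(\phi)\to\Theta(1,0)>0$ proves (c).

For (d), put $K(\xi,\eta)=2|\xi|^p+2|\eta|^p-|\xi+\eta|^p-|\xi-\eta|^p$. Comparing $|\xi+\eta|^p+|\xi-\eta|^p$ with $2(|\xi|^2+|\eta|^2)^{p/2}$ gives the Clarkson-type inequality $\sigma K(\xi,\eta)\ge c_p\min\{|\xi|,|\eta|\}^p$. For $U=\ell_{1,0}+\phi$ and $U'=\ell_{0,1}+\phi'$ we have
\[
I_{1,1}(\phi+\phi')+I_{1,-1}(\phi-\phi')-2I_{1,0}(\phi)-2I_{0,1}(\phi')=\int K(\nabla U,\nabla U').
\]
Suppose that $\Theta(1,1)=4\Theta(1,0)$. If $p<2$, let $\phi$ and $\phi'$ run through maximizing sequences for $I_{1,0}$ and $I_{0,1}$. If $p>2$, let $\phi=\phi'$, with $2\phi$ maximizing for $I_{1,1}$. In both cases the identity forces
\[
I_{1,1}(\phi+\phi')\to\Theta(1,1),\qquad I_{1,-1}(\phi-\phi')\to0,\qquad\int K(\nabla U,\nabla U')\to0 .
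\]
Thus $\nabla(\phi-\phi')$ and $\min\{|\nabla U|,|\nabla U'|\}$ tend to $0$ in $L^1_{\rm loc}$. Since $\partial_1U=\partial_1\phi$ and $\partial_1U'=\partial_1\phi'$, it follows that $\partial_1(\phi+\phi')\to0$. By Lemma \ref{lem:usc}, a subsequence of $\phi+\phi'$ converges weakly in $W^{1,p}_{\rm loc}$. The limit is independent of $y_1$ and vanishes on $\{y_N=0\}\setminus\omega$, so it vanishes on $\omega$. Then \eqref{eq:gain} gives $\Theta(1,1)\le0$, contradicting (a) and (c).
\end{proof}

\subsection{Rooms and networks}
Call a landscape $F$ on a finite-dimensional space \emph{attainable} if, for all $\ep>0$ and $T$, there are a smooth bounded connected domain in $\RR^N$ and numbers $a\in\RR$, $b>0$ such that $(\R_p-a)/b$ is an $(\ep,T)$-model of $F$. Attainability is preserved by increasing affine changes of the values and by odd homeomorphisms of the sphere. By M1, a landscape that has an attainable $(\ep,T)$-model for all $\ep,T$ is attainable. In particular, attainability passes to uniform limits.

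The \emph{rooms} are the cubes $(0,1)^N+(v,j)$ with $j\in\mathbb Z$ and $v\in\mathbb Z^{N-1}+(\frac j2,\dots,\frac j2)$. Two rooms are \emph{adjacent} if they differ by a vector $(\pm\frac12,\dots,\pm\frac12,\pm1)$. They then share a horizontal wall, which is an $(N-1)$-cube of side $\frac12$.

\begin{lemma}\label{lem:rooms}
Let $\Omega_1,\dots,\Omega_m$ be a family of rooms that is connected under adjacency. For finitely many indices $e$, let $\Omega_{i_e},\Omega_{j_e}$ be adjacent and let $\alpha_e,\beta_e>0$. Then
\[
F(x)=-\sum_e\Theta(\alpha_ex_{i_e},\beta_ex_{j_e})\big/\|x\|_p^p
\]
is attainable.
\end{lemma}
\begin{proof}
\emph{The domain.} Let $\Lambda$ be the first eigenvalue of a room, and let $\psi_i>0$ be the first eigenfunction of $\Omega_i$, with $\|\psi_i\|_p=1$. Consider the wall between $\Omega_i$ and $\Omega_j$. One of its diagonals joins the centre of a face of $\Omega_i$, which is a vertex of $\Omega_j$, to the centre of a face of $\Omega_j$, which is a vertex of $\Omega_i$. By F2 the gradient of an eigenfunction is continuous on the closed room, and so it vanishes at the vertices. With F3, this shows that $|\nabla\psi_i|/|\nabla\psi_j|$ takes every positive value on the open diagonal.

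We merge the terms of $F$ that have the same wall and the same ratio $\alpha_e/\beta_e$. After a small perturbation, every wall carries a term. By homogeneity there are then distinct interior points $P_e$ of the walls and numbers $r_e>0$ such that, for $\|x\|_p=1$,
\[
F(x)=-\sum_er_e^N\,\Theta(s_e,t_e),\qquad s_e=|\nabla\psi_{i_e}(P_e)|\,x_{i_e},\quad t_e=|\nabla\psi_{j_e}(P_e)|\,x_{j_e}.
\]
By symmetry we may take $\Omega_{i_e}$ to be the upper room. Let $\Omega_0=\bigcup_i\Omega_i$. For small $\rho>0$ let $\Omega^\rho=\Omega_0\cup\bigcup_e\omega_e$, where $\omega_e$ is the horizontal open disc with centre $P_e$ and radius $\rho r_e$. This is a connected open set. We show that $\rho^{-N}(\R_p-\Lambda)$ is an $(\ep,T)$-model of $F$ when $\rho$ is small.

Put $u_x=\sum_ix_i\psi_i$. Fix balls $K_i\Subset\Omega_i$ and let $\pi(u)_i=\int_{K_i}u/\int_{K_i}\psi_i$. Define
\[
Q(u)=\int\big(|\nabla u|^p-\Lambda|u|^p\big),\qquad \J_u(v)=\int\big(|\nabla v|^p-p\Lambda\Phi_p(u)v\big).
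\]
Convexity of $|\cdot|^p$ gives
\begin{equation}\label{eq:dc}
Q(v)-Q(u)\le\J_u(v)-\J_u(u).
\end{equation}
Let $u$ be bounded and let $v$ minimize $\J_u$ on $W_0^{1,p}(\Omega_0)$. By F2 and F4, $v$ is $C^1$ on each closed room. Integration by parts in each room gives, for $\phi\in W_0^{1,p}(\Omega^\rho)$,
\begin{equation}\label{eq:parts}
\J_u(v+\phi)-\J_u(v)=\int\B(\nabla v,\nabla\phi)-p\sum_e\int_{\omega_e}h_v\,\phi .
\end{equation}
Here $h_v$ is the sum, over the two sides of the wall, of $\Phi_p$ applied to the inward derivative of $v$. If $u=u_x$, then $v=u_x$.

\emph{Upper bound.} For $\|x\|_p=1$ choose $\phi_{e,x}\in\T$ with $I_{s_e,t_e}(\phi_{e,x})$ uniformly close to $\Theta(s_e,t_e)$. The functional $I_{s,t}$ is concave, $\Theta$ is continuous, and $I_{-s,-t}(-\phi)=I_{s,t}(\phi)$. A finite partition of unity, followed by antisymmetrization, therefore makes $x\mapsto\phi_{e,x}$ odd and continuous, with values in a finite-dimensional space. Put
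\[
\iota(x)=u_x+\sum_e\rho r_e\,\phi_{e,x}\Big(\frac{\cdot-P_e}{\rho r_e}\Big).
\]
For small $\rho$ we have $\pi\iota=\mathrm{id}$, and $\|\iota(x)\|_p\to1$ uniformly. Since $Q(u_x)=0$, formulas \eqref{eq:dc} and \eqref{eq:parts} and a change of variables give, uniformly in $x$,
\[
\rho^{-N}Q(\iota(x))\le-\sum_er_e^NI_{s_e,t_e}(\phi_{e,x})+o(1).
\]

\emph{Lower bound.} Let $\rho\to0$, and let $u_\rho\in W_0^{1,p}(\Omega^\rho)$ satisfy $\|u_\rho\|_p=1$ and $Q(u_\rho)\le T\rho^N$. A subsequence converges weakly in $W^{1,p}$ and strongly in $L^p$. The limit has zero trace on the boundary of each room and satisfies $Q\le0$. By F1 it equals $u_x$ for some $x$ with $\|x\|_p=1$, and $\pi(u_\rho)\to x$. It suffices to prove
\begin{equation}\label{eq:liminf}
\liminf\rho^{-N}Q(u_\rho)\ge F(x).
\end{equation}

We first regularize by inverse iteration. Replace $u_\rho$ by the minimizer of $\J_{u_\rho}$ on $W_0^{1,p}(\Omega^\rho)$. By \eqref{eq:dc} this does not increase $Q$. The new sequence is bounded in $W^{1,p}$, and each of its weak limits minimizes $\J_{u_x}$ on $W_0^{1,p}(\Omega_0)$. So it again converges to $u_x$ in $L^p$. By F4, after $N$ such steps $u_\rho$ is uniformly bounded.

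Now let $v_\rho$ minimize $\J_{u_\rho}$ on $W_0^{1,p}(\Omega_0)$. As before $v_\rho\to u_x$, and by F2 the convergence holds in $C^1$ on each closed room. Since $Q(v_\rho)\ge0$, inequality \eqref{eq:dc} gives
\[
Q(u_\rho)\ge\J_{u_\rho}(u_\rho)-\J_{u_\rho}(v_\rho).
\]
Apply \eqref{eq:parts} with $\phi=u_\rho-v_\rho$, and keep the integral of $\B\ge0$ only on fixed small disjoint balls about the points $P_e$. Rescale the ball about $P_e$, and the values of $\phi$ on it, by $1/(\rho r_e)$. Lemma \ref{lem:usc} then gives \eqref{eq:liminf}.

\emph{Smoothing.} Fix a small $\rho$. The values of $\iota$ lie in a finite-dimensional space. Approximate a basis of it by functions in $C_c^\infty(\Omega^\rho)$ with the same images under $\pi$. Their supports lie in a smooth connected domain $\Omega\Subset\Omega^\rho$. The upper bound persists on $\Omega$ up to an arbitrarily small error, and the lower bound is inherited from $\Omega^\rho$.
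\end{proof}

We now substitute $x_i=\varphi(z_i)$, so that $\|x\|_p^p=|z|^2$, and put $\widehat\Theta(z,z')=\Theta(\varphi(z),\varphi(z'))$. This function is even and homogeneous of degree $2$. By Lemma \ref{lem:Theta}(a),(d) it violates the parallelogram law, so it is not a quadratic form. Let $\mathcal K$ be the convex cone generated by the functions $-\widehat\Theta(\alpha z,\beta z')$ with $\alpha,\beta>0$, closed under uniform convergence on the unit circle. It is invariant under exchange and positive scaling of the variables, and it contains $-z^2$ and $-z'^2$.

\begin{lemma}\label{lem:link}
There is a function $W\in\mathcal K+\RR z^2+\RR z'^2$ that is not a quadratic form, is positive for $z\ne z'$, and satisfies $W(1,1+h)=h^2+o(h^2)$ as $h\to0$.
\end{lemma}
\begin{proof}
Let $\widetilde\Theta(z,z')=\int\widehat\Theta(\alpha z,z')\chi(\alpha)\,d\alpha$, where $\chi$ is a smooth probability density supported close to $1$. Then $-\widetilde\Theta\in\mathcal K$. The function $\widetilde\Theta$ is smooth where $zz'>0$. It is close to $\widehat\Theta$, and so is not a quadratic form. By Lemma \ref{lem:Theta}(b),(c), for small $|c|$ the maximum $M(c)$ of $\widetilde\Theta-cz^2$ on the unit circle is attained only where $zz'>0$.

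On the arc $z,z'>0$ write $\widetilde\Theta=k(\vartheta)$ with $\vartheta=z^2$. Choose a small $c$ at which the convex function $M$ is differentiable and which is a regular value of $k'$. Almost every $c$ has both properties. Then $k(\vartheta)-c\vartheta$ has a unique maximizer, and its second derivative there is negative. Hence
\[
W_0=M(c)(z^2+z'^2)+cz^2-\widetilde\Theta\ge0
\]
vanishes only on the line through some $(\alpha,\beta)$ with $\alpha,\beta>0$, and it does so exactly to second order. Take for $W$ a suitable positive multiple of $W_0(\alpha z,\beta z')$.
\end{proof}

Fix this $W$. By compactness it is comparable to $(z-z')^2$. A \emph{network} is a landscape
\[
F(z)=\frac{H(z)+\sum_ew_eW(z_{i_e},z_{j_e})}{\sum_i\mu_iz_i^2},
\]
where $\mu_i>0$, $w_e\ge0$, and $H$ is a quadratic form with $H_{ij}\le0$ for $i\ne j$. The graph of the network has the edges $i_ej_e$, and the edges $ij$ with $i\ne j$ and $H_{ij}\ne0$.

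\begin{lemma}\label{lem:network}
If $N\ge3$, every network is attainable. If $N=2$, every network with a planar graph is attainable.
\end{lemma}
\begin{proof}
Suppose first that $H$ is diagonal, that the vertices are a connected family of at least two rooms, and that all edges join adjacent rooms. By Lemma \ref{lem:rooms}, a sum of elements of $\mathcal K$ over adjacent pairs, divided by $|z|^2$, is attainable. Since $-z^2\in\mathcal K$ and constants may be added to a landscape, all diagonal terms are allowed. Scaling the variables gives arbitrary $\mu_i$.

Next let $H$ be diagonal and the graph arbitrary, or planar if $N=2$. The adjacency graph of the rooms contains a copy of the grid $\mathbb Z^N$. Our graph is thus a minor of a finite connected family of rooms. This means that its vertices are represented by disjoint trees of rooms, and its edges by adjacencies between these trees. Distribute $\mu_i$ and $H_{ii}$ evenly over the $i$-th tree, and give the unused rooms mass $1$. Add to the numerator $K$ times a penalty, consisting of a term $W$ for each tree edge and a term $z_i^2$ for each unused room. The penalty vanishes exactly on the space $E$ of vectors that are constant on each tree and zero elsewhere, and on $E$ we recover $F$. As $K\to\infty$, the unit vectors at which the new landscape is at most $T$ approach $E$ uniformly. So for large $K$ it is an $(\ep,T)$-model of $F$, with $\iota$ the inclusion of $E$ and $\pi$ the orthogonal projection.

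In general, $H$ is a diagonal form plus a sum of terms $w(z_i-z_j)^2$ with $w>0$. We replace each such term by a path of $n$ edges, with energy
\[
wE_n,\qquad E_n=n\sum_{l=1}^nW(\zeta_{l-1},\zeta_l),\qquad\zeta_0=z_i,\quad\zeta_n=z_j .
\]
This preserves planarity. Let $|z_i|,|z_j|\le1$. If $\zeta$ interpolates linearly, then all but $O(\sqrt n)$ steps satisfy $|\zeta_l-\zeta_{l-1}|\le|\zeta_{l-1}|/\sqrt n$. Hence $E_n=(z_i-z_j)^2+o(1)$.

Conversely, for any $\zeta$ with $E_n\le4$, each step has length $O(n^{-1/2})$. The steps with $|\zeta_{l-1}|\ge n^{-1/4}$ have total length at least $|z_i-z_j|-O(n^{-1/4})$, because the other steps stay in an interval of length $O(n^{-1/4})$. On the former steps $W=(1+o(1))(\zeta_l-\zeta_{l-1})^2$. The Cauchy--Schwarz inequality gives $E_n\ge(z_i-z_j)^2-o(1)$, and this bound is trivial if $E_n>4$. All these estimates are uniform.

Fix a large $n$ and give the new vertices mass $\nu$. The new numerator is at least $c|\zeta|^2-C|z|^2$, where $\zeta$ lists the new variables. For small $\nu$ it follows that $|\zeta|\le C'|z|$ on the sublevel set at $T$, with $C'$ independent of $\nu$. The new masses are therefore negligible there as $\nu\to0$. We obtain an $(\ep,T)$-model of $F$, with $\iota$ the linear interpolation and $\pi(z,\zeta)=z$.
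\end{proof}

\subsection{Universality of networks}
A single non-quadratic function generates all landscapes. This is analogous to the universal approximation theorem for non-polynomial activation functions \cite{LLPS}.

\begin{lemma}\label{lem:dense}
The finite sums $c+\sum_eW(\langle a_e,y\rangle,\langle b_e,y\rangle)$, with $c\in\RR$ and $a_e,b_e\in\RR^d$, are dense among the even continuous functions on $S^{d-1}$.
\end{lemma}
\begin{proof}
Extend functions on the sphere to be homogeneous of degree $2$. Let $\mathcal L$ be the closed complex linear span of the functions $W(\langle a,y\rangle,\langle b,y\rangle)$. It is invariant under $GL_d(\RR)$. Let $\mathcal H_n$ be the space of spherical harmonics of degree $n$, which is irreducible under $O(d)$. If an element of $\mathcal L$ has a nonzero component in $\mathcal H_n$, then $\mathcal H_n\subseteq\mathcal L$. As $W$ is not a quadratic form, this happens for some even $n\ge4$.

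If $f\in\mathcal L$ is smooth on the sphere, differentiating the action of $GL_d(\RR)$ shows that $y_i\partial_jf\in\mathcal L$. Take $\zeta=y_1+iy_2$ and $f=|y|^{2-n}\zeta^n\in\mathcal H_n$. On the sphere,
\[
\zeta\,\partial_{\bar\zeta}f=\frac{2-n}2\,\zeta^{n+2},\qquad
\bar\zeta\,\partial_\zeta f=\zeta^{n-2}|\zeta|^2\Big(n-\frac{n-2}2|\zeta|^2\Big).
\]
For $n\ge4$ the first function is a nonzero element of $\mathcal H_{n+2}$. For $n\ge2$ the second has positive inner product with $\zeta^{n-2}\in\mathcal H_{n-2}$. By induction, $\mathcal L$ contains $\mathcal H_n$ for all even $n$, and hence all even continuous functions.

Taking real parts, we may use real coefficients. Positive ones are absorbed into $a_e$ and $b_e$. To remove the negative ones, let $h(y)=W(\langle a,y\rangle,\langle b,y\rangle)$, and let $\chi\le C$ be a continuous probability density on $O(d)$ concentrated near the identity. Then $-h$ is uniformly close to
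\[
\int(C-\chi(U))\,h(Uy)\,dU-C\int h(Uy)\,dU .
\]
The first integral is a limit of sums of the required form, and the second is constant on the sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
By Lemma \ref{lem:dense} we may replace $g$ by a sum $c+\sum_eW(\langle a_e,y\rangle,\langle b_e,y\rangle)$, and we may assume $\ep<1$. We construct a linear map $A:\RR^d\to\RR^m$ and a quadratic form $H$ on $\RR^m$ with nonpositive off-diagonal entries, such that
\[
\ker H=A\RR^d,\qquad(Ay)_i=y_i\ \ (i\le d),\qquad(Ay)_{i_e}=\langle a_e,y\rangle,\quad(Ay)_{j_e}=\langle b_e,y\rangle
\]
for distinct indices $i_e,j_e$. Let $r$ denote the number of negative eigenvalues of $H$.

For $N\ge3$, let $A$ have the listed coordinates and one more, chosen so that the coordinates sum to zero. Let $P$ be the orthogonal projection onto $(A\RR^d+\RR\mathbf1)^\perp$. Then $H(z)=|Pz|^2-(\sum_iz_i)^2$ has the required properties, and $r=1$.

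For $N=2$, compute the listed coordinates by a circuit with inputs $y_1,\dots,y_d$ and gates of the form $z_i=-\sum_{j<i}b_{ij}z_j$, where $b_{ij}\ge0$. Such gates generate all linear operations. Draw the circuit with all wires going upwards, and with the outputs $i_e,j_e$ side by side on the top line. Each crossing can be removed by the usual planar crossover \cite{McColl}. Copy the two values $a,b$ to new variables just below the crossing, using two negations for each. Then compute
\[
s=-a-b,\qquad b'=-a-s,\qquad a'=-b-s .
\]
The outputs $b'=b$ and $a'=a$ have changed sides without any crossing. For the resulting circuit, introduce a further variable $\xi_i$ for each gate and put
\[
H=-\sum_i\xi_i\Big(z_i+\sum_{j<i}b_{ij}z_j\Big).
\]
The linear forms in parentheses are independent, being triangular. So $\ker H$ consists of the vectors with $\xi=0$ that satisfy all the gates, and this defines $A$. The graph of $H$, together with the edges $i_ej_e$, is planar.

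In both cases, writing $z\in\RR^m$ for all the variables, Lemma \ref{lem:network} shows that
\[
F_K(z)=c+\frac{KH(z)+\sum_eW(z_{i_e},z_{j_e})}{\sum_i\mu_iz_i^2}
\]
is attainable for every $K>0$. Take $\mu_i=1$ for $i\le d$, and take the other masses so small that $g_1=F_K\circ A$ satisfies $|g_1-g|\le\ep$. The function $g_1$ does not depend on $K$.

Write $z=Ay+\tau+v$, with $\tau$ in the negative and $v$ in the positive spectral subspace of $H$. For large $K$ the following two statements hold.
\begin{enumerate}
\item[(1)] Either $F_K(Ay+\tau)\le-2$, or $y\ne0$ and $F_K(Ay+\tau)\le g_1(y)+\ep$.
\item[(2)] If $F_K(Ay+v)\le3$, then $y\ne0$ and $g_1(y)\le F_K(Ay+v)+\ep$.
\end{enumerate}
Indeed, for unit vectors in a small neighbourhood of $\ker H$ they follow from the sign of $H$ and the uniform continuity of the other terms. Outside that neighbourhood the term $KH$ dominates.

Choose a domain for which $(\R_p-a)/b$ is an $(\ep,3)$-model of $F_K$. For $t\in[-1,2]$ we have maps
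\[
\Sigma^rg_1^{t-2\ep}\longrightarrow F_K^{t-\ep}\overset{\iota}{\longrightarrow}\R_p^{a+bt}\overset{\pi}{\longrightarrow}F_K^{t+\ep}\longrightarrow\Sigma^rg_1^{t+3\ep}.
\]
The first is $(y,\tau)\mapsto Ay+\tau$, which has the stated target by (1). The last is $z\mapsto(\chi(g_1(y))y,\tau)$, where $\chi:\RR\to[0,1]$ is continuous, equal to $1$ up to $t+2\ep$ and to $0$ from $t+3\ep$ on. It does not vanish, by (2). The composition is the inclusion. Hence $\R_p^{a+bt}$ lies between $\Sigma^rg^{t-4\ep}$ and $\Sigma^rg^{t+4\ep}$, and the theorem follows because $\ep$ is arbitrary.
\end{proof}

\end{document}
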